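\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\allowdisplaybreaks

\title{Chaos and Non-Collision Singularities\\ in the Two-Body Problem on the Heisenberg Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Kepler and the two-body problems on the Heisenberg group, posed by Montgomery and Shanbrom, are known to have no complete set of rational first integrals. We show that their real dynamics are nevertheless very different. For all masses, the two-body problem is chaotic on every energy level: in a uniformly moving frame it has a compact invariant set of positive topological entropy. It also has non-collision singularities, in which both bodies escape to infinity in finite time. Such singularities exist for any number $n\geq2$ of bodies with arbitrary masses, so Painlev\'e's theorem fails on the Heisenberg group. Neither phenomenon occurs in the Kepler problem.
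\end{abstract}

\section{Introduction}

Celestial mechanics outside of Euclidean space goes back to Lobachevsky and Bolyai, and it has been developed mostly on spheres and hyperbolic spaces, see \cite{BMB}. These spaces have no dilations, and so no analog of Kepler's third law. For this reason Montgomery and Shanbrom \cite{MS} proposed to study gravitating bodies on the Heisenberg group. We write its elements as $g=(\zeta,z)$, with $\zeta=x+\ii y\in\mathbb C$ and $z\in\mathbb R$, so that the product is
\[
(\zeta,z)\cdot(\zeta',z')=\Big(\zeta+\zeta',\,z+z'+\frac12\Im\big(\bar\zeta\zeta'\big)\Big).
\]
The kinetic energy comes from the left-invariant sub-Riemannian metric. The potential is Folland's fundamental solution of the sub-Laplacian \cite{Folland}, which is a multiple of $1/\rho$, where
\[
\rho(g)=|w(g)|,\qquad w(g)=|\zeta|^2+4\ii z .
\]
Put $p=p_x+\ii p_y$, $\lambda=p_z$ and $P=p+\frac{\ii}{2}\lambda\zeta$. The problem of $n$ bodies is given by
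\begin{equation}\label{eq:H}
H=\sum_{j=1}^n\frac{|P_j|^2}{2m_j}-\sum_{j<l}\frac{\kappa m_jm_l}{\rho\big(g_j^{-1}\cdot g_l\big)},\qquad m_j>0,\quad \kappa>0 .
\end{equation}
Left translations and rotations about the $z$ axis give the first integrals
\[
I=\sum_j(P_j-\ii\lambda_j\zeta_j),\qquad B=\sum_j\lambda_j,\qquad L=\sum_j\Im\big(\bar\zeta_jp_j\big),
\]
and the generator of dilations $J=\sum_j\big(\Re(\bar\zeta_jp_j)+2z_j\lambda_j\big)$ satisfies $\dot J=2H$.

\begin{Remark}\label{rem:scal}
The dilation $(\zeta,z,p,\lambda,t)\mapsto(r\zeta,r^2z,p/r,\lambda/r^2,r^2t)$ maps solutions to solutions and divides the energy by $r^2$. Multiplying all momenta, or all masses, by a positive constant amounts to a change of $\kappa$ and of the unit of time. Thus only the mass ratios and the sign of the energy matter. Changing the signs of all momenta reverses time.
\end{Remark}

Most of what is known concerns the Kepler problem, in which one body is fixed. It is integrable on the zero energy level \cite{MS}, and the periodic and self-similar orbits on this level are described in \cite{Sh14,DS19,DS21,DuSk}. The two-body problem does not reduce to it, because there are no Galilean boosts, and it was asked in \cite{MS} whether this problem is non-integrable. Stachowiak and Maciejewski \cite{SM} used differential Galois theory to prove that neither system is Liouville integrable with first integrals rational in the phase variables and $\rho$. This obstruction is found in the complex domain, and it does not say how the bodies move. The motion of two or more bodies is among the open questions of the survey \cite{Sh21}, and we know of no later results about it.

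We prove two theorems about the real motion, both for arbitrary masses. The first, Theorem~\ref{thm:chaos}, says that the two-body problem has chaotic bound states on every energy level. This includes the zero level, where the Kepler problem is integrable.

The second, Theorem~\ref{thm:nc}, concerns solutions which cease to exist in finite time. Such a singularity is called a collision if all positions have limits, and a non-collision singularity otherwise. Painlev\'e \cite{Painleve} proved that in Euclidean space non-collision singularities are impossible for $n\leq3$. They were constructed for $n=5$ by Xia \cite{Xia} and for $n=4$ by Xue \cite{Xue}. We show that on the Heisenberg group they exist for every $n\geq2$. The mechanism has no Euclidean counterpart: an isolated pair of bodies can propel itself, and it does so faster as it shrinks.

\section{The Kepler problem}

We begin with the fixed centre, for comparison and because the variables used here return in Section~\ref{sec:nc}. For $H=\frac12|P|^2-\kappa/\rho$ the equations of motion are
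\[
\dot\zeta=P,\qquad \dot w=2\bar\zeta P,\qquad \dot P=\ii\lambda P-\frac{2\kappa\zeta w}{\rho^3},\qquad \dot\lambda=-\frac{4\kappa\Im w}{\rho^3}.
\]
The quantity $Z=\bar\zeta P-\frac{\ii}2\lambda w$ equals $J+\ii L$, and
\[
\dot Z=2H,\qquad \dot w=\ii\lambda w+2Z .
\]
The second part of the next statement is implicit in \cite{DS21,DuSk}.

\begin{Proposition}
In the Kepler problem every singularity is a collision with the centre, and every compact invariant set has zero topological entropy.
\end{Proposition}

\begin{proof}
We have $\dot\rho^2\leq4|\zeta|^2|P|^2\leq8(H\rho+\kappa)$, so $\rho$ has a finite limit at a finite singular time. If this limit were positive, the solution would stay in a compact part of the phase space and could be continued. Hence $\rho\to0$.

A compact invariant set lies in the level $H=0$, because $\dot J=2H$. There $Z$ is constant. Write $w=\rho\ee^{\ii\varphi}$ and $q=\lambda\rho$. In the time $\dd\tau=\dd t/\rho$ we get the planar system
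\[
\varphi'=q+2\Im\big(Z\ee^{-\ii\varphi}\big),\qquad q'=-4\kappa\sin\varphi+2q\Re\big(Z\ee^{-\ii\varphi}\big),
\]
whose recurrent orbits are periodic or constant by the Poincar\'e--Bendixson theorem. On $H=0$ the values of $Z$, $\varphi$, $q$ determine the phase point up to a rotation and a dilation. So a recurrent solution in a compact set is periodic up to a rotation. Every ergodic measure therefore has zero entropy, and the variational principle applies.
\end{proof}

\section{Two-body problem}

When $\lambda_j>0$ and the attraction is weak, the $j$th body gyrates with frequency $\lambda_j/m_j$ about a slowly moving centre. We will show that near the resonance of the two frequencies the difference of the two phases obeys the fourth-order pendulum equation
\begin{equation}\label{eq:pend}
u^{(4)}+4\sin u=0 .
\end{equation}
This equation is generated by the Hamiltonian
\[
K_0=p_uv+\frac12p_v^2-4(1-\cos u),\qquad X=(u,v,p_u,p_v)\in(\mathbb R/2\pi\mathbb Z)\times\mathbb R^3,
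\]
where $v=\dot u$, $p_v=\ddot u$, $p_u=-u^{(3)}$. The origin is a saddle-focus with eigenvalues $\pm1\pm\ii$.

Chaos near an orbit homoclinic to a saddle-focus was discovered by Devaney \cite{Devaney}. Variational constructions which need no transversality, and apply to fourth-order equations, are due to Buffoni and S\'er\'e \cite{BS} and to Kalies and VanderVorst \cite{KV}. These results concern autonomous systems. Our reduced system has one more degree of freedom, which acts as a rapid periodic forcing, so $K_0$ is not conserved and could drift. We need the following version, which is proved in Appendix~\ref{app}.

\begin{Theorem}\label{thm:pend}
There exist a compact domain $\mathcal U$, a number $\eps_0>0$ and disjoint compact intervals $\Delta_0,\Delta_1\subset(0,\infty)$ with the following property. Let $K(X,t)$ be a smooth Hamiltonian, periodic in $t$ with period $\omega<\eps_0$, and let $\|K(\cdot,t)-K_0\|_{C^2(\mathcal U)}<\eps_0$ for all $t$. Then its flow has a compact invariant set in $\mathcal U\times\mathbb R/\omega\mathbb Z$ with positive topological entropy.

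For every $\sigma\in\{0,1\}^{\mathbb Z}$ this set contains a solution for which there are times $t_j$ with $u(t_j)=\pi+2\pi j$ and $t_{j+1}-t_j\in\Delta_{\sigma_j}$. If $\sigma$ is periodic, the solution can be chosen periodic.
\end{Theorem}

The integral $B$ generates vertical translations. So the flow of $H-cB$ describes the motion in a frame which moves along the $z$ axis with velocity $c$. We can now state the first main result.

\begin{Theorem}\label{thm:chaos}
Let $n=2$, and let $m_1,m_2,\kappa>0$ and $h\in\mathbb R$ be arbitrary. There exist $c\in\mathbb R$ and a compact set $\Lambda\subset\{H=h\}$, invariant under the flow of $H-cB$, on which this flow has positive topological entropy. The set $\Lambda$ contains infinitely many orbits which are periodic up to a rotation about the $z$ axis. If $h=0$, then $c=0$.
\end{Theorem}

Since $\dot J=2H$, a moving frame is unavoidable when $h\neq0$. On $\Lambda$ the distance between the bodies stays between two positive constants for all time.

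\begin{proof}
Put $M=m_1+m_2$, $\mu=m_1m_2/M$ and $k=\kappa m_1m_2$. By Remark~\ref{rem:scal} it is enough to prove the theorem for one value of $k$ and one energy with the sign of $h$. Fix $h_0$ with this sign, and so small that
\[
\gamma_j:=1+(h_0-1)\frac{m_j}{M}>0,\qquad j=1,2 .
\]
We will take $k=\eps^4$ and $H=h_0\eps^4$, with $\eps>0$ small.

\medskip\noindent\emph{Reduction.}
In the domain $\lambda_1,\lambda_2>0$ we introduce the guiding centre variables $a_j,b_j\in\mathbb C$ and $\xi_j\in\mathbb R$, familiar from the motion of a charge in a magnetic field:
\[
\zeta_j=\frac{a_j+b_j}{\sqrt{\lambda_j}},\qquad p_j=\frac{\ii}{2}\sqrt{\lambda_j}\,(a_j-b_j),\qquad z_j=\xi_j-\frac{\Im(\bar a_jb_j)}{2\lambda_j}.
\]
Substitution gives $P_j=\ii\sqrt{\lambda_j}\,a_j$ and
\begin{gather*}
\Re(\bar p_j\,\dd\zeta_j)+\lambda_j\,\dd z_j=\frac12\Im\big(\bar a_j\,\dd a_j-\bar b_j\,\dd b_j\big)+\lambda_j\,\dd\xi_j,\qquad
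g_j=\Big(\frac{b_j}{\sqrt{\lambda_j}},\xi_j\Big)\cdot\Big(\frac{a_j}{\sqrt{\lambda_j}},0\Big),\\
I=-\ii\sum_j\sqrt{\lambda_j}\,b_j,\qquad L=\frac12\sum_j\big(|a_j|^2-|b_j|^2\big),\qquad J=2\sum_j\lambda_j\xi_j .
\end{gather*}
Consider the invariant manifold $\mathcal N=\{I=0,\ B=M,\ L=-\mu/2\}$. On it
\[
\lambda_1=m_1-\eta,\quad \lambda_2=m_2+\eta,\quad b_1=-\sqrt{\lambda_2/M}\,b\,\ee^{\ii\theta},\quad b_2=\sqrt{\lambda_1/M}\,b\,\ee^{\ii\theta},
\]
where $b=(\mu+|a_1|^2+|a_2|^2)^{1/2}$. We write $a_j\ee^{\ii\theta}$ in place of $a_j$, and put $\xi=\xi_2-\xi_1$. Up to a closed form, the Liouville form on $\mathcal N$ is
\begin{equation}\label{eq:form}
\frac12\Im(\bar a_1\,\dd a_1+\bar a_2\,\dd a_2)+\eta\,\dd\xi .
\end{equation}
Up to the rotation by $\theta$, the relative position is $g_1^{-1}\cdot g_2=(-\alpha_1,0)\cdot(d,\xi)\cdot(\alpha_2,0)$, where
\[
\alpha_j=\frac{a_j}{\sqrt{\lambda_j}},\qquad d^2=\frac{m_1m_2}{\lambda_1\lambda_2}\Big(1+\frac{|a_1|^2+|a_2|^2}{\mu}\Big),\qquad d>0.
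\]
Hence $H$ does not depend on $\theta$ and $\xi_1$. The flow on $\mathcal N$ projects to the system with three degrees of freedom given by \eqref{eq:form} and
\begin{gather*}
H=\frac{|a_1|^2+|a_2|^2}{2}+\eta\Big(\frac{|a_2|^2}{2m_2}-\frac{|a_1|^2}{2m_1}\Big)-\frac{k}{|w|},\\
w=d^2+4\ii\xi+2d(\alpha_2-\bar\alpha_1)+|\alpha_1|^2+|\alpha_2|^2-2\bar\alpha_1\alpha_2 .
\end{gather*}

\medskip\noindent\emph{The resonance.}
Let $r=|a_1|+|a_2|+|\xi|$. From now on $\alpha_j$ stands for $a_j/\sqrt{m_j}$. At $\eta=0$ we have $w=1+w_1+w_2+O(r^3)$, with
\[
w_1=4\ii\xi+2(\alpha_2-\bar\alpha_1),\qquad w_2=\frac{|a_1|^2+|a_2|^2}{\mu}+|\alpha_1|^2+|\alpha_2|^2-2\bar\alpha_1\alpha_2 .
\]
Therefore
\begin{gather*}
\frac1{|w|}=1+\eta\Big(\frac1{m_2}-\frac1{m_1}\Big)-\Re w_1+U+O\big(\eta^2+|\eta|r+r^3\big),\\
U=-\Re w_2+(\Re w_1)^2-\frac12(\Im w_1)^2 .
\end{gather*}
We pass to the variables $(\vartheta,N,\psi,Y,\hat\xi,\hat\eta)$ defined by
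\begin{gather*}
a_1=\frac{2k}{\sqrt{m_1}}+\sqrt{2A_1}\,\ee^{\ii\vartheta},\qquad a_2=-\frac{2k}{\sqrt{m_2}}+\sqrt{2A_2}\,\ee^{\ii(\vartheta+\psi)},\\
A_1=\eps^4\gamma_1-\eps^5Y+\eps^8N,\qquad A_2=\eps^4\gamma_2+\eps^5Y,\qquad \xi=\eps^2\hat\xi,\qquad \eta=\eps^3\hat\eta .
\end{gather*}
Up to a closed form, \eqref{eq:form} becomes $\eps^5\big(Y\dd\psi+\hat\eta\,\dd\hat\xi+\eps^3N\dd\vartheta\big)$. The shifts of $a_j$ remove the linear term of $H$, because
\[
\frac{|a_1|^2+|a_2|^2}{2}+k\Re w_1=A_1+A_2-\frac{2k^2}{\mu}.
\]
The terms of order $\eps^7$ cancel, because $(\gamma_1-1)/m_1=(\gamma_2-1)/m_2$. Finally, $\gamma_1+\gamma_2-1=h_0$. So
\begin{equation}\label{eq:exp}
H=h_0\eps^4+\eps^8\Big(N+\frac{\hat\eta Y}{\mu}-\hat U-\frac2\mu+O(\eps)\Big),
\end{equation}
where $\hat U$ is the quadratic form $U$ evaluated at $\xi=\hat\xi$, $\alpha_1=r_1\ee^{\ii\vartheta}$, $\alpha_2=r_2\ee^{\ii(\vartheta+\psi)}$, with $r_j=\sqrt{2\gamma_j/m_j}$. The remainder is analytic in all variables and in $\eps$. In particular, it is $O(\eps)$ together with its derivatives on any compact set, and so are the remainders below.

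\medskip\noindent\emph{Averaging.}
By \eqref{eq:exp}, $\dot\vartheta=1+O(\eps)$, and the equation $H=h_0\eps^4$ can be solved as $N=-F$, where
\[
F=\frac{\hat\eta Y}{\mu}-\hat U-\frac2\mu+O(\eps).
\]
With $\vartheta$ as time, the motion on this level is generated by the $2\pi$-periodic Hamiltonian $\eps^3F$ in the canonical pairs $(\psi,Y)$ and $(\hat\xi,\hat\eta)$. Up to constants, the averages over $\vartheta$ of the three terms of $\hat U$ are
\[
2r_1r_2\cos\psi,\qquad -4r_1r_2\cos\psi,\qquad -8\hat\xi^2-2r_1r_2\cos\psi .
\]
We make one step of averaging \cite[Chapter~6]{AKN}. It is a canonical transformation, $2\pi$-periodic in $\vartheta$ and $O(\eps^3)$-close to the identity. Up to a constant, it replaces $F$ by
\[
\frac{\hat\eta Y}{\mu}+8\hat\xi^2+4r_1r_2\cos\psi+O(\eps).
\]
Define $\beta>0$ by $\beta^4=16r_1r_2/\mu^2$, take $\beta\eps^3\vartheta$ as the new time, and put
\[
u=\psi,\qquad v=\frac{\hat\eta}{\mu\beta},\qquad p_u=\frac{16Y}{\mu^2\beta^3},\qquad p_v=-\frac{16\hat\xi}{\mu\beta^2}.
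\]
This multiplies the symplectic form by $16/(\mu^2\beta^3)$. The new Hamiltonian is $F/(r_1r_2)$, which up to a constant is $K_0+O(\eps)$, and its period is $\omega=2\pi\beta\eps^3$. For small $\eps$, Theorem~\ref{thm:pend} applies.

The return to the original time is a change of speed by a positive smooth function on a compact set without equilibria, so it preserves positivity of entropy \cite{Ohno}. Thus the reduced system has a compact invariant set $\Lambda_0$ in the level $H=h_0\eps^4$, with positive entropy and infinitely many periodic orbits.

\medskip\noindent\emph{Reconstruction.}
Let $\Lambda$ be the preimage of $\Lambda_0$ in $\mathcal N\cap\{J=0\}$. On $\mathcal N$ we have $J=2M\xi_1+2\lambda_2\xi$. So the equation $J=0$ determines $\xi_1$, only the angle $\theta$ remains free, and $\Lambda$ is compact. Put $c=h_0\eps^4/M$. The flow of $H-cB$ preserves $\mathcal N$, and along it $\dot J=2H-2cB$, which vanishes on our level. Hence this flow preserves $\Lambda$ and has the flow on $\Lambda_0$ as a factor. This gives all the assertions.
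\end{proof}

\begin{Remark}
The symbolic dynamics of Theorem~\ref{thm:pend} has a direct meaning. One body overtakes the other in its gyration again and again, and each lap can be made short or long according to any prescribed sequence.
\end{Remark}

\section{Non-collision singularities}\label{sec:nc}

Our second main result is the following.

\begin{Theorem}\label{thm:nc}
Let $n\geq2$, and let $m_1,\dots,m_n,\kappa>0$ and $h>0$ be arbitrary. The system \eqref{eq:H} has a solution of energy $h$, defined on a finite interval $[0,t^*)$, such that for some $C>0$ and all small $\tau=t^*-t>0$
\[
C^{-1}\tau^2\leq\rho\big(g_1^{-1}\cdot g_2\big)\leq C\tau^2,\qquad C^{-1}|\log\tau|\leq|\zeta_j|\leq C|\log\tau|,\qquad j=1,2 .
\]
The positions of the other bodies tend to distinct finite limits. In particular, $t^*$ is a non-collision singularity.
\end{Theorem}

The idea is simple. When $H$, $I$, $B$, $L$ and $J$ all vanish, the relative motion of two bodies is periodic. It is the analog of the figure-eight Kepler orbit of \cite{DS19}. In each period the pair advances by a distance proportional to its size. At positive energy $J$ changes linearly in time, and if $J$ and the size reach zero together, then the size is of order $\tau$. The speed is then of order $1/\tau$, which is not integrable. We have to show that the size does behave in this way, and that the pair does not change its direction. We construct the solution in reversed time, with the singularity at $t=0$.

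By Remark~\ref{rem:scal} we may assume that
\[
\frac1{m_1}+\frac1{m_2}=1,\qquad \kappa m_1m_2=\frac12 .
\]
Let $\zeta$ and $w=\rho\ee^{\ii\varphi}$ refer to $g_1^{-1}\cdot g_2$. Thus $\zeta=\zeta_2-\zeta_1$, $|\zeta|^2=\rho\cos\varphi$ and $|\varphi|\leq\pi/2$. With $v_j=P_j/m_j$, Hamilton's equations for the first two bodies give
\begin{equation}\label{eq:pair}
\begin{aligned}
\dot\zeta&=v_2-v_1, & \dot w&=2\bar\zeta v_2-2\zeta\bar v_1,\\
\dot P_1&=\ii\lambda_1v_1+\frac{\zeta\bar w}{\rho^3}+f_1,\qquad & \dot P_2&=\ii\lambda_2v_2-\frac{\zeta w}{\rho^3}+f_2,\\
\dot\lambda_1&=\frac{2\Im w}{\rho^3}+\chi_1, & \dot\lambda_2&=-\frac{2\Im w}{\rho^3}+\chi_2 .
\end{aligned}
\end{equation}
Here $f_j\in\mathbb C$ and $\chi_j\in\mathbb R$ are the forces exerted by the other bodies. They are sums of terms of the same form as the mutual forces. As $\rho\geq|\zeta|^2$, a body at horizontal distance $D\geq1$ contributes $O(D^{-3})$ to each of them. The positions are recovered from $\dot\zeta_j=v_j$ and $\dot z_j=\frac12\Im(\bar\zeta_jv_j)$.

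We write $\lambda=\lambda_2$ and introduce
\begin{gather*}
E=\frac{|P_1|^2}{2m_1}+\frac{|P_2|^2}{2m_2}-\frac1{2\rho},\qquad B_{12}=\lambda_1+\lambda_2,\\
Q=P_1+P_2-\ii\lambda\zeta,\qquad Z=\bar\zeta P_2-\frac{\ii}2\lambda w=:R+\ii\ell .
\end{gather*}
Differentiation with the help of \eqref{eq:pair} gives
\begin{equation}\label{eq:slow}
\begin{aligned}
\dot E&=\Re(\bar v_1f_1+\bar v_2f_2), & \dot B_{12}&=\chi_1+\chi_2,\\
\dot Q&=\ii B_{12}v_1+f_1+f_2-\ii\chi_2\zeta,\qquad & \dot Z&=2E-\bar v_1Q+\bar\zeta f_2-\frac{\ii}2\chi_2w .
\end{aligned}
\end{equation}
From $P_1=Q-P_2+\ii\lambda\zeta$ and $2|\zeta|^2=w+\bar w$ we also get
\begin{equation}\label{eq:alg}
\bar\zeta P_2=Z+\frac{\ii}2\lambda w,\qquad \zeta\bar P_1=\zeta\bar Q-\bar Z-\frac{\ii}2\lambda w,\qquad |P_1-Q|^2=|P_2|^2-2\lambda\ell .
\end{equation}

For small $a>0$ we take at $t=0$ the data
\begin{equation}\label{eq:data}
\zeta=-\ii a,\qquad w=a^2,\qquad P_1=P_2=\sqrt{1+a^{-2}},\qquad \lambda_2=-\lambda_1=2P_2/a .
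\end{equation}
For them $E=\frac12$ and $B_{12}=Q=Z=0$. We first regard the forces as given functions of time. Throughout,
\[
s=t+a,\qquad \delta=\delta(s)=(\log s)^{-2}.
\]

\begin{Lemma}\label{lem:pair}
There are $T\in(0,\frac14)$ and $c,C>0$, depending only on $m_1$ and $m_2$, with the following property. Let $0<a\leq T$, and let $f_j,\chi_j$ be continuous on $[0,T]$, with $|f_j|,|\chi_j|\leq\delta(s)$. Then the solution of \eqref{eq:pair}, \eqref{eq:data} exists on $[0,T]$ and satisfies, for $j=1,2$,
\begin{gather}
\frac{s^2}{5}\leq\rho\leq2s^2,\qquad \Big|E-\frac12\Big|\leq\frac14,\label{eq:boot}\\
|P_j|\leq\frac Cs,\qquad |\lambda_j|\leq\frac C{s^2},\qquad \Re\big(\zeta_j(t)-\zeta_1(T)\big)\leq1-c\log\frac{T+a}{s}.\label{eq:drift}
\end{gather}
\end{Lemma}

\begin{proof}
The inequalities \eqref{eq:boot} are strict at $t=0$. We work on an interval $[0,t_1]\subset[0,T]$ on which they hold, and show that they remain strict. The constants in $O(\cdot)$ depend only on $m_1$ and $m_2$. Note that $\delta$ increases with $s$, that $s\leq\delta$, and that $\int_0^t(\delta/s)\,\dd t\leq1/|\log s|$.

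\medskip\noindent\emph{The slow variables.}
By \eqref{eq:boot}, $\zeta=O(s)$ and $P_j=O(1/s)$. Integrating the equations \eqref{eq:slow} one after another, we find
\begin{equation}\label{eq:slowest}
E=\frac12+O\Big(\frac1{|\log s|}\Big),\qquad B_{12},\,Q,\,\ell=O(s\delta),\qquad R=t+O\Big(\frac s{|\log s|}\Big),\qquad \dot R=O(1).
\end{equation}
The first identity in \eqref{eq:alg} shows that $q:=\lambda\rho$ is $O(1)$. So $\lambda_j=O(s^{-2})$. The third identity gives $|P_1|^2=|P_2|^2+O(\delta/s)$, and hence $2E=|P_2|^2-1/\rho+O(\delta/s)$. Using this, and then the squared modulus of the first identity, we obtain
\begin{equation}\label{eq:shape}
\rho|P_2|^2=1+O(s\delta),\qquad q^2=4\cos\varphi+O(s).
\end{equation}
The first two identities in \eqref{eq:alg} turn the equation for $w$ into $\dot w=\ii\lambda w+2R+O(s\delta)$. Thus
\begin{equation}\label{eq:polar}
\dot\rho=2R\cos\varphi+O(s\delta),\qquad \rho\dot\varphi=q-2R\sin\varphi+O(s\delta),\qquad \dot\lambda=-\frac{2\sin\varphi}{\rho^2}+O(\delta).
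\end{equation}

\medskip\noindent\emph{The size.}
Let $G=\rho^2\lambda\sin\varphi$, so that $G=O(s^2)$. By \eqref{eq:polar} and \eqref{eq:shape},
\[
\dot G=-2\sin^2\varphi+q^2\cos\varphi+O(s)=6\cos^2\varphi-2+O(s).
\]
Since $0\leq\cos\varphi\leq1$, this implies
\begin{equation}\label{eq:cos}
\cos\varphi\geq\frac13+\frac16\dot G+O(s).
\end{equation}
By \eqref{eq:polar} and \eqref{eq:slowest},
\[
\rho=a^2+\int_0^t2t\cos\varphi\,\dd t+O\Big(\frac{s^2}{|\log s|}\Big).
\]
Integration by parts gives $\int_0^tt\dot G\,\dd t=O(s^3)$. So the integral above lies between $t^2/3+O(s^3)$ and $t^2$. As $a^2+t^2/3\geq s^2/4$, we conclude that
\[
\frac14-O\Big(\frac1{|\log s|}\Big)\leq\frac{\rho}{s^2}\leq1+O\Big(\frac1{|\log s|}\Big).
\]
Together with \eqref{eq:slowest}, this shows that for small $T$ the inequalities \eqref{eq:boot} stay strict. While they hold, the solution remains in a compact set. So it exists on $[0,T]$, and all the above estimates are valid there.

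\medskip\noindent\emph{The direction.}
By \eqref{eq:alg}, $\zeta\bar P_2w/\rho^2=\bar Z\ee^{\ii\varphi}/\rho-\ii\lambda/2$. We divide the equation for $P_2$ by $P_2$, take the imaginary part and use \eqref{eq:shape}. The result is
\[
\frac{\dd}{\dd t}\arg P_2=\nu\lambda-\frac{R\sin\varphi}{\rho}+O\Big(\frac\delta s\Big),\qquad \nu=\frac12+\frac1{m_2}.
\]
Put $\Theta=\arg P_2-\nu\varphi$, with $\Theta(0)=0$. By \eqref{eq:polar},
\[
\dot\Theta=\frac{2R\sin\varphi}{m_2\rho}+O\Big(\frac\delta s\Big),\qquad \frac{\dd}{\dd t}(Rq)=-\frac{2R\sin\varphi}{\rho}+O(1).
\]
So the derivative of $\Theta+Rq/m_2$ is $O(\delta/s)$. Since $Rq=O(s)$, we get $\Theta=O(1/|\log s|)$.

\medskip\noindent\emph{The displacement.}
Let $\zeta_c=(m_1\zeta_1+m_2\zeta_2)/M$, where $M=m_1+m_2$. Then $M\dot\zeta_c=Q+\ii\lambda\zeta$. By \eqref{eq:alg} and \eqref{eq:shape},
\[
\ii\lambda\zeta=\Big(\frac12q^2\ee^{-\ii\varphi}+\ii q\bar Z\Big)\frac{P_2}{\rho|P_2|^2}=2|P_2|\cos\varphi\;\ee^{\ii(\Theta+(\nu-1)\varphi)}+O(1).
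\]
We have $|\nu-1|<\frac12$, so $|(\nu-1)\varphi|<\pi/4$. For small $T$ the argument of the last exponential is therefore less than $\pi/3$ in modulus, and $|P_2|\geq1/(2s)$. With \eqref{eq:cos} this gives
\[
M\Re\dot\zeta_c\geq\frac{\cos\varphi}{2s}+O(1)\geq\frac1{6s}+\frac{\dot G}{12s}+O(1).
\]
Integration by parts shows that $\int_t^T(\dot G/s)\,\dd t=O(T)$. Hence
\[
\Re\big(\zeta_c(T)-\zeta_c(t)\big)\geq\frac1{6M}\log\frac{T+a}{s}+O(T).
\]
Since $\zeta_j-\zeta_c=O(T)$, the last inequality in \eqref{eq:drift} holds with $c=1/(6M)$ when $T$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nc}]
Fix $T$ as in Lemma~\ref{lem:pair}. For each $a\in(0,T]$ we construct a solution of the full system on $[0,T]$ which satisfies \eqref{eq:boot} and \eqref{eq:drift}, and for which $g_1(T)$ is the identity. For $n=2$ it is given by the lemma with zero forces, followed by a left translation.

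Let $n\geq3$, and let $\mathcal C$ be the closed convex set of continuous functions $(f_1,f_2,\chi_1,\chi_2)$ allowed in the lemma. An element of $\mathcal C$ determines the motion of the pair, which we translate so that $g_1(T)$ is the identity. Then $\Re\zeta_1,\Re\zeta_2\leq1$ on $[0,T]$. Next we solve the equations of motion of the bodies $l\geq3$, attracted by each other and by the pair, backwards in time from
\[
\zeta_l(T)=lD,\qquad z_l(T)=0,\qquad P_l(T)=0,\qquad \lambda_l(T)=0,
\]
where $D$ is large. As long as $|\zeta_l-lD|\leq1$ for all $l\geq3$, the forces on these bodies are $O(D^{-3})$. The term $\ii\lambda_lv_l$ does not change $|P_l|$, so $P_l,\lambda_l=O(D^{-3})$. Hence for large $D$ these bodies obey $|\zeta_l-lD|\leq1$ on all of $[0,T]$.

By \eqref{eq:drift}, their horizontal distance from bodies $1$ and $2$ is at least
\[
D+c\log\frac{T+a}{s}\geq\max\big(D,\,c|\log s|\big),
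\]
provided that $D\geq c|\log T|$. So the forces which they exert on the pair are $O\big(D^{-1}\delta(s)\big)$. If $D$ is large enough, independently of $a$, these forces again belong to $\mathcal C$. We have defined a continuous map $\mathcal C\to\mathcal C$. For fixed $a$ its image is uniformly Lipschitz in $t$, because the forces depend only on positions and all velocities are bounded. Schauder's theorem gives a fixed point, which is the required solution of the full system.

Now let $a\to0$. On every interval $[t_1,T]$ with $t_1>0$, the solutions stay in a compact part of the phase space which does not depend on $a$. So a subsequence converges to a solution on $(0,T]$, which satisfies \eqref{eq:boot} and \eqref{eq:drift} with $a=0$ and $s=t$. The last inequality in \eqref{eq:drift} bounds $|\zeta_1|$ and $|\zeta_2|$ from below by a multiple of $|\log t|$ for small $t$, and $|P_j|\leq C/t$ bounds them from above. The other bodies have bounded velocities, so their positions converge as $t\to0$, and the limits are distinct. The energy is $E(T)+O(D^{-2})$, which is positive for large $D$. It remains to reverse time and apply a dilation.
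\end{proof}

\begin{Remark}
For $n=2$ the solutions just constructed have $I=0$ and $B=0$. The second condition is necessary for $\zeta_1$ to become unbounded in finite time, so such solutions form a set of measure zero. Indeed, if $B\neq0$, a left translation makes $I=0$. Then $Q=\ii B\zeta_1$, and by \eqref{eq:slow} the sum $\ell+\frac12B|\zeta_1|^2$ is constant. By \eqref{eq:alg}, $2\ell=\Im\big(\bar\zeta(P_2-P_1+Q)\big)$. Conservation of energy gives $|\zeta|^2|P_j|^2\leq C(1+\rho)$, so $\dot\rho^2\leq C'(1+\rho)$. Hence $\zeta$ and $|\zeta||P_j|$ are bounded on finite time intervals. On such an interval $|B||\zeta_1|^2\leq C''(1+|\zeta_1|)$, and $\zeta_1$ is bounded.
\end{Remark}

\section{Concluding remarks}

Differential Galois theory gives the same verdict for the Kepler and the two-body problems on the Heisenberg group, but the real motions differ. With a fixed centre, recurrent bounded motion is quasi-periodic and every singularity is a collision. When the centre is released, however large its mass, there are chaotic bound states at every energy, and the pair can leave every bounded region in finite time.

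Several questions remain. We did not estimate the splitting of separatrices in Theorem~\ref{thm:pend}, so we do not claim that the chaotic set is uniformly hyperbolic. Theorem~\ref{thm:chaos} is proved only for $n=2$; for more bodies, the drift of the additional degrees of freedom would have to be controlled. We also do not know whether two bodies can have a non-collision singularity when $H\leq0$, or whether non-collision singularities have measure zero for every $n$.

\appendix

\section{Rapid perturbations of the fourth-order pendulum}\label{app}

Here we prove Theorem~\ref{thm:pend}. As in \cite{BS,KV}, copies of a homoclinic orbit are glued by minimization, and the spiralling at the saddle-focus confines the times between them. The drift of $K_0$ is excluded by shifting these times by whole periods of the forcing.

Let $\Phi^t$ be the flow of $K_0$, and let $W^u$ and $W^s$ be the unstable and stable manifolds of the origin.

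\begin{Lemma}\label{lem:hom}
There are a homoclinic point $X_0$, at which $u=\pi$, $v=v_0>0$, $p_v=0$, and an analytic function $f$, with $xf(x)>0$ for small $x\neq0$, such that pieces of $W^u$ and $W^s$ through $X_0$ meet $\{u=\pi\}$ along the curves
\[
X^u(x)\colon\ v=v_0+x,\ p_v=f(x),\qquad X^s(x)\colon\ v=v_0+x,\ p_v=-f(x).
\]
\end{Lemma}

\begin{proof}
In this proof $u$ is real-valued. We minimize
\[
\mathcal A(u)=\int_{-\infty}^0\Big(\frac12\ddot u^2+4(1-\cos u)\Big)\dd t
\]
over $u\in H^2(-\infty,0)$ with $u(0)=\pi$. If $|u|$ first reaches $\pi$ at a time $t_1<0$, then one of $\pm u(\cdot+t_1)$ is admissible and has smaller action. So we may assume that $|u|<\pi$ for $t<0$, and every minimizer has this property. Then $4(1-\cos u)\geq u^2/2$, minimizing sequences are bounded in $H^2$, and the minimum is attained.

A minimizer solves \eqref{eq:pend} and satisfies the natural boundary condition $\ddot u(0)=0$. It belongs to $H^4$, so it lies on $W^u$, and $K_0=0$ on it. At $t=0$ this reads $p_uv=8$. Thus $\dot u(0)\neq0$, and so $\dot u(0)>0$.

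The non-constant orbits on $W^u$ are parametrized analytically by the points $\alpha$ of a small circle in the local unstable manifold. Let $\mathcal O$ be the open set of those $\alpha$ whose orbit reaches $|u|=\pi$, and does so for the first time at $u=\pi$ with $\dot u>0$. The symmetry $u\mapsto-u$ shows that $\mathcal O$ is not the whole circle. For $\alpha\in\mathcal O$, let $u_\alpha$ be the solution for which this first time is $t=0$. The functions
\[
A(\alpha)=\mathcal A(u_\alpha),\qquad V(\alpha)=\dot u_\alpha(0),\qquad Y(\alpha)=\ddot u_\alpha(0)
\]
are analytic, and $A'=YV'$ by the first variation formula. Moreover $(V',Y')\neq(0,0)$. Indeed, $W^u$ is immersed, the flow is transversal to $\{u=\pi\}$, and $(v,p_v)$ are coordinates on $\{u=\pi,\ K_0=0,\ v>0\}$.

The set $\mathcal M\subset\mathcal O$ of minimizers is compact. To see this, note that a sequence $u_i$ of minimizers is bounded in $H^4$. So a subsequence converges to a minimizer $u$, weakly and in $C^3$ on bounded intervals. The total actions are equal, so the action of $u_i$ on $(-\infty,-T]$ converges to that of $u$, which is small for large $T$. By \eqref{eq:pend}, $u_i$ is then small in $H^4(-\infty,-T)$. Hence its phase point at time $-T$ lies in the local unstable manifold, and the parameters $\alpha$ converge.

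Take $\alpha_0\in\mathcal M$. If $A$ were constant near $\alpha_0$, then by analyticity the component of $\mathcal O$ containing $\alpha_0$ would lie in $\mathcal M$. It would then be closed, and so equal to the whole circle. Thus $A$ has a strict local minimum at $\alpha_0$, and $A'$ has an isolated zero there.

We claim that $V'(\alpha_0)\neq0$. Otherwise $\eta=\partial_\alpha u_\alpha$ is a decaying solution of the linearized equation with $\eta(0)=\dot\eta(0)=0$, so the second variation of $\mathcal A$ vanishes on it. The second variation is non-negative on functions vanishing at $t=0$, so $\eta$ lies in its kernel. Then $\eta$ satisfies the natural boundary condition $\ddot\eta(0)=0$. This means $Y'(\alpha_0)=0$, a contradiction.

So $x=V-V(\alpha_0)$ is a local parameter, and $Y=\dd A/\dd x=:f(x)$ has the sign of $x$. Finally, the symmetry $u(t)\mapsto2\pi-u(-t)$ takes $W^u$ to $W^s$. On $\{u=\pi\}$ it changes the sign of $p_v$ and fixes $v$ and $p_u$.
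\end{proof}

Let $D_x$ be the plane $\{u=\pi,\ v=v_0+x\}$, with coordinates $p_u$, $p_v$. The two pieces in Lemma~\ref{lem:hom} are locally graphs over the $(u,v)$ plane, so they are transversal to $D_x$.

We will use Belitskii's theorem \cite{Belitskii}: a smooth flow is $C^1$-conjugate to its linear part near a hyperbolic equilibrium, provided that the eigenvalues satisfy $\Re\nu_i\neq\Re\nu_j+\Re\nu_l$ whenever $\Re\nu_j<0<\Re\nu_l$. (The statement for flows follows from that for maps by averaging the conjugacy over $t\in[0,1]$.) The eigenvalues $\pm1\pm\ii$ satisfy this condition.

\begin{Lemma}\label{lem:bvp}
For all small $x$, $x'$ and all large $T$ there is a solution $X(t)$ of the unperturbed system, depending continuously on $(x,x',T)$, such that $X(0)\in D_x$, $X(T)\in D_{x'}$, and $\Phi^T(D_x)$ is transversal to $D_{x'}$ at $X(T)$. As $T\to\infty$, uniformly in $x$, $x'$ and $0\leq t\leq T/2$,
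\begin{gather*}
X(t)-\Phi^tX^s(x)\to0,\qquad X(T-t)-\Phi^{-t}X^u(x')\to0,\\
K_0(X)=\ee^{-T}\Big(\Re\big(\Gamma(x,x')\ee^{\ii T}\big)+o(1)\Big),
\end{gather*}
where $\Gamma$ is continuous and does not vanish.
\end{Lemma}

\begin{proof}
Take $C^1$ coordinates $(a,b)$, ranging over a bidisc in $\mathbb C^2$, in which the flow is $\dot a=(-1+\ii)a$, $\dot b=(1+\ii)b$. In them $K_0$ is a non-degenerate quadratic form plus $o(|a|^2+|b|^2)$. This form is invariant under the linear flow, so it equals $\Re(c_0a\bar b)$ with $c_0\neq0$.

Choose $t_1$ so large that $\Phi^{t_1}X_0$ lies on $\{b=0\}$ and $\Phi^{-t_1}X_0$ lies on $\{a=0\}$, inside the bidisc. By transversality, $\Phi^{t_1}(D_x)$ contains a graph $a=a_*(x,b)$, and $\Phi^{-t_1}(D_{x'})$ contains a graph $b=b_*(x',a)$. The functions $a_*$, $b_*$ are of class $C^1$ for small arguments, and they do not vanish. With $T'=T-2t_1$, the required solution corresponds to a root of
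\[
b=\ee^{-(1+\ii)T'}\,b_*\Big(x',\,\ee^{(-1+\ii)T'}a_*(x,b)\Big).
\]
For large $T$ the right-hand side is a contraction of a fixed small disc. Its fixed point is non-degenerate, which is the asserted transversality, and it is $O(\ee^{-T})$. This gives the two limits. At time $T/2$ both $a$ and $b$ are $O(\ee^{-T/2})$, and
\[
a\bar b=\ee^{(-1+\ii)T'}\Big(a_*(x,0)\,\overline{b_*(x',0)}+o(1)\Big).
\]
Evaluating $K_0$ at this time gives the last formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pend}]
Let $\mathcal U$ be the closed $1$-neighbourhood of the orbit of $X_0$. Fix $0<\varrho<\frac12\min(1,v_0)$ such that $|\Phi^tX_0-X_0|>3\varrho$ for $|t|\geq1$. Choose $x_*>0$ so small that, for $|x|,|x'|\leq x_*$, both lemmas apply, $\arg\Gamma(x,x')$ differs from $\arg\Gamma(0,0)$ by less than $\pi/4$, and $\Phi^tX^s(x)$ and $\Phi^{-t}X^u(x')$ stay within $\varrho/2$ of $\Phi^tX_0$ and $\Phi^{-t}X_0$ for all $t\geq0$. Put
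\[
T_i=\pi i-\arg\Gamma(0,0),\qquad \Delta_0=[T_i,T_{i+1}],\qquad \Delta_1=[T_{i+2},T_{i+3}],
\]
where $i$ is a large even integer.

\medskip\noindent\emph{Segments.}
We claim that, if $\eps_0$ is small, then for all $|x|,|x'|\leq x_*$ and all $t$, $t'$ with $t'-t\in\Delta_0\cup\Delta_1$ the perturbed system has a solution from $D_x$ at time $t$ to $D_{x'}$ at time $t'$ with the following properties. The superscripts $-$ and $+$ denote initial and final values.
\begin{enumerate}
\item[(a)] $K^+>0$ if $t'-t$ is within $\omega$ of a left end of $\Delta_0$ or $\Delta_1$, and $K^+<0$ if it is within $\omega$ of a right end.
\item[(b)] $xp_v^-<0$ if $|x|=x_*$, and $x'p_v^+>0$ if $|x'|=x_*$.
\item[(c)] At time $\tau$ the solution is at distance less than $\varrho$ from $\Phi^{\tau-t}X_0$ in the first half of $[t,t']$, and from $\Phi^{\tau-t'}X_0$ in the second half.
\end{enumerate}
For $K=K_0$ this follows from Lemmas~\ref{lem:hom} and~\ref{lem:bvp}, once $i$ is large and $\omega$ is small. We fix such an $i$. The parameters $(x,x',t'-t)$ now range over a compact set, and all the inequalities are strict. Near the solutions considered, the evolution operator of $K$ from $t$ to $t'$ is $C^1$-close to $\Phi^{t'-t}$, uniformly in $t$. By transversality, each solution of Lemma~\ref{lem:bvp} has a unique continuation nearby. It depends smoothly on $(x,t,x',t')$ and still satisfies (a)--(c). This proves the claim.

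Let $S(x,t,x',t')$ be the integral of $p_u\,\dd u+p_v\,\dd v-K\,\dd t$ along this segment. Then
\begin{equation}\label{eq:dS}
\dd S=p_v^+\,\dd x'-K^+\dd t'-p_v^-\,\dd x+K^-\dd t,\qquad S(x,t+\omega,x',t'+\omega)=S(x,t,x',t').
\end{equation}

\medskip\noindent\emph{Gluing.}
Let $\sigma$ have period $m$. Consider the sequences $(x_j,t_j)_{j\in\mathbb Z}$ such that
\[
|x_j|\leq x_*,\qquad t_{j+1}-t_j\in\Delta_{\sigma_j},\qquad x_{j+m}=x_j,
\]
and such that $t_{j+m}-t_j$ is a multiple of $\omega$ which does not depend on $j$. Up to a common shift of all $t_j$ by multiples of $\omega$, they form a non-empty compact set. Take a minimizer of
\[
\sum_{j=0}^{m-1}S(x_j,t_j,x_{j+1},t_{j+1}).
\]
If $|x_j|=x_*$, then by (b) and \eqref{eq:dS} the derivative of the sum in $x_j$ has the sign of $x_j$, which is impossible at a minimum.

Suppose that $t_{j+1}-t_j$ is the right end of $\Delta_{\sigma_j}$. Shorten this gap, and its periodic copies, by $\omega$, keeping the other gaps. By the periodicity in \eqref{eq:dS}, the other terms of the sum do not change. The $j$th term decreases, because $\partial S/\partial t'=-K^+>0$ by (a). This contradicts minimality. A left end is excluded in the same way, by lengthening the gap.

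So no inequality constraint is active, and the derivatives in all $x_j$ and $t_j$ vanish. By \eqref{eq:dS}, consecutive segments have the same values of $p_v$ and $K$ at their common time $t_j$. They also have the same $u$ and $v$. Since $\partial K/\partial p_u>0$ in the $\varrho$-ball about $X_0$, they have the same $p_u$. Hence the segments form a periodic solution. By (c), $u$ increases by $2\pi$ along each segment.

Let $\Lambda_0$ be the closure of the union of these periodic orbits in $\mathcal U\times\mathbb R/\omega\mathbb Z$. It is compact and invariant. Passing to limits, we find in it a solution for every $\sigma\in\{0,1\}^{\mathbb Z}$.

\medskip\noindent\emph{Entropy.}
Take two of the periodic solutions, with times $t_j$ and $t_j'$, normalized by $t_0,t_0'\in[0,\omega)$, where $\omega<1$. By (c), a solution is within $\varrho$ of $X_0$ at each of its times $t_j$. It is farther than $2\varrho$ from $X_0$ at any time whose distance from all $t_j$ is at least $1$.

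Suppose that the two solutions stay within $\varrho$ of each other on $[0,mT_{i+3}+2]$. Then each of $t_0,\dots,t_m$ is at distance less than $1$ from some $t'_l$, and conversely. The gaps are large, so induction gives $|t_j-t_j'|<1$ for $0\leq j\leq m$. The corresponding gaps then differ by less than $2$. The distance between $\Delta_0$ and $\Delta_1$ is $\pi$, so the first $m$ symbols agree. We obtain $2^m$ orbits which are $\varrho$-separated within time $mT_{i+3}+2$. The topological entropy on $\Lambda_0$ is therefore at least $(\log2)/T_{i+3}$.
\end{proof}

\end{document}
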